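# Testing covariate balance after matching: valid tests, their power, and the bias they can rule out

Claude

*Autonomous unpublished manuscript*

## Abstract

Balance tests are applied to matched samples but calibrated as if those samples had been randomized. Matching makes the observations dependent, so neither the level of such a test nor the meaning of passing it has been clear. We propose a test that matches within random batches and asks whether an imbalance replicates. Its level is guaranteed in finite samples after optimal or greedy matching, for every prespecified distance and caliper, every covariate distribution and every propensity score. Up to the square root of a logarithm, it attains the minimax separation rate for independent samples.

The test also gives a confidence bound for the bias left by matching. With $N$ subjects, $d$ covariates and an outcome regression of smoothness $\beta$, the bound is valid for every propensity score and has order $N^{-1/2}+N^{-3\beta/(2d)}$ when the matching is balanced. We prove that no confidence interval improves on this rate. Root-$N$ inference can therefore be justified from the data exactly when $\beta\ge d/3$, whereas bounds based on the imbalance in the sample need $\beta\ge d/2$.

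## 1. Introduction

A randomized experiment balances every function of the covariates, including the unknown one that predicts the outcome. A matched observational study tries to imitate this, and the investigator checks the imitation before looking at outcomes. Two questions arise. How can we test whether matching has produced groups with the same joint covariate distribution? If the test is passed, how much bias has been ruled out?

Many tests address the first question. Hansen & Bowers (2008) combine mean differences, Heller et al. (2010) use the crossmatch statistic of Rosenbaum (2005), and Gagnon-Bartsch & Shem-Tov (2019) and Chen et al. (2021) use classifiers. Chen & Small (2016) pointed out that matching invalidates the usual two-sample reasoning, and designed their CrossNN and CrossMST tests with this in mind. All of these tests are calibrated by a postulated randomization distribution. The matching algorithm looks at the treatment labels, so it need not produce that distribution (Pimentel & Huang, 2024).

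The second question matters because inexact matching can leave serious bias (Sävje, 2022; Guo & Rothenhäusler, 2023). Jin (2026) proves that the bias of optimal quadratic matching is negligible for $d\le3$, assuming a smooth covariate density and a smooth propensity score below $1/2$. Without such assumptions, one can bound the bias by the worst imbalance in the sample over a class of outcome regressions (Kallus, 2020; Armstrong & Kolesár, 2021). Root-$N$ inference then requires $d/2$ derivatives. Imai et al. (2008) argue that only the imbalance in the sample is relevant, so that hypothesis tests have no role. Liu et al. (2020) give tests that can refute, but not confirm, the claim that a bias is small.

In this paper we answer both questions for a class of algorithms that includes optimal and greedy matching. We construct a test with finite-sample level and nearly minimax power. We then show that it certifies a polynomially smaller bias than the imbalance in the sample does, and that the certified rate is optimal. To our knowledge, these are the first level and power guarantees for an omnibus test that allow for the dependence created by general multivariate matching.

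Section 2 reviews existing diagnostics and exhibits a limitation that they share. Section 3 introduces the test, and Section 4 studies its power. Section 5 applies it to inference on treatment effects, and Section 6 discusses its scope. Proofs are in the appendices.

## 2. A brief review of balance assessment in matched samples

There are $N$ independent and identically distributed subjects, with covariates $X_i$, treatment indicators $Z_i$ and propensity score $e(x)=\mathrm{pr}(Z=1\mid X=x)$. Matching forms $M$ disjoint treated–control pairs. Put $w_i=1$ for a matched treated subject, $w_i=-1$ for a matched control, and $w_i=0$ otherwise.

Graph-based tests join nearby subjects and count the edges within or between groups (Friedman & Rafsky, 1979; Henze, 1988; Chen & Friedman, 2017). CrossNN counts, in each group, the subjects whose nearest neighbour is in the same group. It rejects when the larger count is well above its permutation mean, which is about $M/2$. Close pairs can mask poor ones. If 60% of the pairs are mutual nearest neighbours, both counts are at most $0.4M$, however bad the other pairs are.

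For two independent samples of size $n$ on $k$ categories, the theory is complete. The smallest $\ell_1$ distance that can be reliably detected has order

$$\max(k^{1/4}n^{-1/2},\;k^{1/2}n^{-3/4})\tag{1}$$

(Batu et al., 2013; Chan et al., 2014). This is far below the estimation error $(k/n)^{1/2}$. Do Ba et al. (2011) combine such tests across resolutions to test Wasserstein distance. Li (1989) and Robins & van der Vaart (2006) exploit the gap between testing and estimation to shorten honest confidence sets. We build on these ideas, but their proofs require independent observations.

To say what a diagnostic rules out, let $\mathcal F$ be the unit Hölder ball of order $\beta>0$ on $[0,1]^d$. Its members have derivatives up to order $p=\lceil\beta\rceil-1$ bounded by one, and their derivatives of order $p$ are Hölder with exponent $\beta-p$ and constant one. A statistic $B$ is a *bias bound* if

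$$\mathrm{pr}\Big\{\Big|\sum_i w_if(X_i)\Big|\le B\Big\}\ge1-\alpha\quad\text{for every distribution of }(X,Z)\text{ and every }f\in\mathcal F.\tag{2}$$

The worst imbalance in the sample, $\sup_{f\in\mathcal F}|\sum_iw_if(X_i)|$, is one example.

Consider a toy setting. Divide $[0,1]^d$ into $\lceil N^{1/d}\rceil^d$ equal cubes. In each cube that contains both kinds of subject, pair one treated subject with one control, both chosen at random.

**Proposition 1.** *For this matching there is a constant $c>0$ with the following property. Let $B$ be any bias bound computed from the covariates of the matched pairs. If $X$ is uniform and $e\equiv1/2$, then $B/N\ge cN^{-\beta/d}$ with probability at least $1-\alpha-o(1)$.*

Thus, even in a randomized experiment, no diagnostic computed from this matched sample certifies a bias of smaller order than $N^{-\beta/d}$. One matched sample cannot separate a systematic imbalance from an accidental one. Independent repetitions of the matching can.

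## 3. New tests

### 3.1. Matching rules and the null hypothesis

In Sections 3 and 4 the covariate space is arbitrary. Each subject's *record* consists of $X_i$, $Z_i$ and an independent uniform variable $\xi_i$ for breaking ties. A *matching rule* measurably assigns disjoint treated–control pairs to each finite set of records. We call it *stable* if deleting one subject changes $w$ for at most one other subject. The term is unrelated to stable marriage.

**Lemma 1.** *Suppose that the cost of a pair, and whether it is permitted, depend only on its two records. Fix an ordering of pairs in which the relative position of two pairs depends only on their records. The following rules are stable.*

*(a) Optimal matching, with ties broken lexicographically by the ordering. It may minimize total cost among matchings of maximum size, or minimize total cost less a fixed reward per pair.*

*(b) Greedy matching, which scans the permitted pairs in order and accepts each pair whose members are still free.*

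This exchange property of assignment problems is classical; see Shapley (1962). The lemma covers any distance, calipers and exact matching constraints. By default we order pairs by the smaller, and then the larger, of their two values of $\xi$. The rule in Proposition 1 is also stable if it selects the subjects with the smallest $\xi$.

Our design is as follows. Let $N=3n$, and divide the subjects into parts 0, 1 and 2, each of size $n$. Fix an integer $L\ge20$. Within each part, assign subjects independently and uniformly to $L$ batches, and apply a stable rule in each batch. All pairs are kept for the eventual analysis. Regarding the batch label as part of the record, the resulting rule on a whole part is again stable.

Define the signed measure $m$ and the number $\delta\in[0,1]$ by

$$m(f)=E\sum_{i\in\text{part }1}w_if(X_i),\qquad \delta=n^{-1}\sup_{|f|\le1}m(f).$$

The measure $m$ is the expected number of pairs in a part, multiplied by the difference between the covariate distributions of the matched treated subjects and the matched controls. The null hypothesis of balance is

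$$H_0:m=0.$$

It places no further restriction on dependence, and in particular it includes designs that are better balanced than a randomized experiment.

### 3.2. The replication statistic

A *dictionary* is a list of functions $\phi=(\phi_1,\dots,\phi_k)$ with $\sum_a|\phi_a(x)|\le1$ for all $x$. The indicators of the cells of a partition are the main example. Let

$$W_a=\sum_{i\in\text{part }1}w_i\phi_a(X_i),\qquad W'_a=\sum_{i\in\text{part }2}w_i\phi_a(X_i).$$

The vectors $W$ and $W'$ are independent, with common mean $m_\phi=(m_1,\dots,m_k)$, where $m_a=m(\phi_a)$. Note that $\|m_\phi\|_1\le n\delta$.

**Lemma 2.** *There are constants $\nu_a\ge0$, with $\sum_a\nu_a\le4n$, such that $\mathrm{var}(\sum_ag_aW_a)\le\sum_a\nu_ag_a^2$ for every $g\in\mathbb R^k$.*

Call positive random variables $s_1,\dots,s_k$, computed from part 0, an *admissible scale* if

$$E(W_a^2)\,E(s_a^{-2})\le1\qquad(a=1,\dots,k).\tag{3}$$

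Given such a scale, define

$$T=\sum_a\frac{W_aW'_a}{s_a},\qquad S=\sum_as_a,\qquad U(\alpha)=\Big[S\,\{T+(8n/\alpha)^{1/2}\}_+\Big]^{1/2}.$$

The *replication test* rejects $H_0$ when $T>(8n/\alpha)^{1/2}$.

**Theorem 1.** *Take any stable rule, distribution, dictionary and admissible scale, and put $\theta=\sum_am_a^2/s_a$. Then*

$$E(T-\theta)^2\le8n,\qquad E(\theta)\le\|m_\phi\|_1.$$

*The replication test has level at most $\alpha$, and $\mathrm{pr}\{\|m_\phi\|_1\le U(\alpha)\}\ge1-\alpha$.*

### 3.3. Two choices of scale

It remains to find an admissible scale with $S$ small. The *count scale* is

$$s_a=2\Big\{1+\sum_{i\in\text{part }0}|\phi_a(X_i)|\Big\}.$$

It is related to the flattening device of Diakonikolas & Kane (2016), and it is adequate when $k>n$.

For $k\le n$ we need $s_a$ to be nearly as small as $\{E(W_a^2)\}^{1/2}$. This is the main difficulty. A cell may supply the overflow for a large region in which controls occasionally run out. Its imbalance is then usually small and occasionally large, and a few repetitions of the matching will not reveal its second moment. The next lemma shows that subsampling does reveal it.

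**Lemma 3.** *Select each of $n$ independent records independently with probability $1/L$, where $L\ge2$. Let $E^*$ denote expectation over the selection, with the records held fixed. Let $h$ be a function of the selected set that is bounded above and away from zero, and put $\bar h=E^*(h)$. Suppose that adding one record changes $\log h$ by at most $1/10$, and that $E^*(h^2)\le H\bar h^2$ for all values of the records. Then*

$$E(\bar h)\,E(1/\bar h)\le H^{3/(L-1)}.$$

So $\bar h$ is unlikely to fall far below $E(h)$, even when rare events carry that expectation. The lemma is in the spirit of reverse and global hypercontractivity (Mossel et al., 2013; Keevash et al., 2019), and of the stability of bagging (Soloff et al., 2024). We prove it directly.

Draw such a subsample from part 0, apply the matching rule to it, and let $V_a$ be the resulting imbalance in $\phi_a$. For $k\le n$, the *subsampled scale* is

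$$s_a=L\,(k+2)^{2\eta}\,\{E^*(V_a^2)+400n/k\}^{1/2},\qquad \eta=\frac{3}{2(L-1)}<\frac1{12}.$$

**Lemma 4.** *Both scales are admissible. The count scale has $S\le2(k+n)$. The subsampled scale has*

$$E(S)\le(k+2)^{2\eta}\{22L(nk)^{1/2}+\|m_\phi\|_1\}.$$

**Remark.** The expectation $E^*$ can be replaced by an average over $\lceil8(k+2)^2\log(1+n^2)\rceil$ independent subsamples, provided that $s_a$ is multiplied by $3^{1/2}$. Only constants change; see Appendix A. The test therefore requires polynomially many runs of the matching algorithm.

## 4. Power assessment

**Theorem 2.** *For $\alpha,\gamma\in(0,1)$ there is a constant $C$, depending only on $\alpha$ and $\gamma$, with the following property. Use the subsampled scale if $k\le n$ and the count scale otherwise. For every stable rule and every distribution, the replication test has power at least $1-\gamma$ whenever*

$$\frac{\|m_\phi\|_1}{n}\ge\begin{cases}CL^{1/2}k^{1/4+\eta}n^{-1/2},&k\le n,\\[2pt] Ck^{1/2}n^{-3/4},&k>n.\end{cases}$$

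For $k>n$ this is exactly the rate (1). For $k\le n$, taking $L=\max(20,\lceil\log k\rceil)$ gives (1) up to a factor of order $\{\log(k+1)\}^{1/2}$. The rate (1) cannot be beaten, because pairing subjects at random is a stable rule and produces two independent samples. The dependence created by matching therefore costs almost nothing in the separation rate.

The following designs have $\delta=0$ or $\delta=O(n^{-1/2})$.

(i) If $e\equiv1/2$ and the rule treats the two labels symmetrically, then $m=0$ for every covariate distribution. Optimal matching with a symmetric cost is an example.

(ii) Suppose that $X$ is uniform on a torus, $e$ is any constant, and the rule is translation invariant. Then $m$ is translation invariant with total mass zero, so $m=0$.

(iii) Let $\tilde e$ be a working propensity score, fitted on separate data and rounded to a multiple of $n^{-1/2}$. Pair subjects at random within strata on which $\tilde e$ is constant. Then $\delta\le4E|e(X)-\tilde e(X)|$, as shown in Appendix B. A root-$n$ accurate propensity model thus gives $\delta=O(n^{-1/2})$ in any dimension.

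The investigator need not know whether one of these situations holds. The guarantees of Theorem 1, and the coverage statements below, do not depend on it.

## 5. Application to inference on treatment effects

Now let $X\in[0,1]^d$. At resolution $j$, divide $[0,1]^d$ into dyadic cubes of side $2^{-j}$. On each cube, take the $q=\binom{p+d}{d}$ monomials of degree at most $p$ in coordinates rescaled to $[-1,1]^d$. Divide them by $q$ and extend them by zero. This gives a dictionary $\phi^{(j)}$ of size $k_j=q2^{jd}$.

Let $P_jf$ equal, on each cube, the Taylor polynomial of $f$ of degree $p$ at its centre, and put $P_{-1}f=0$. By Taylor's theorem and the equivalence of norms on polynomials, there is $r_0=r_0(\beta,d)$ such that, with $r_j=r_02^{-j\beta}$, every $f\in\mathcal F$ satisfies

$$\|f-P_jf\|_\infty\le r_j,\qquad P_jf-P_{j-1}f=\sum_ac_{ja}\phi^{(j)}_a,\qquad|c_{ja}|\le r_j.\tag{4}$$

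Let $J$ be the least integer with $2^{Jd}\ge n^{3/2}$, and put

$$\alpha_j=\frac{\alpha}{16}\{(j+1)^{-2}+(J-j+1)^{-2}\}.$$

For the dictionary $\phi^{(j)}$, let $U_j$ be the smallest of $n$, the bound $U(\alpha_j)$ with the count scale and, if $k_j\le n$, the bound $U(\alpha_j)$ with the subsampled scale. Let $D_j=\|\sum_{i=1}^Nw_i\phi^{(j)}(X_i)\|_1$ be the observed imbalance at resolution $j$. Define

$$B_t=\sum_{j\le t}r_jD_j+3\sum_{t<j\le J}r_jU_j+Nr_J+r_t\big[8N\log\{4(t+2)^2/\alpha\}\big]^{1/2},\qquad \hat B=\min_{0\le t\le J}B_t.$$

The bound $B_t$ measures the coarse imbalances in the sample and tests the fine ones. It does not use outcomes.

**Theorem 3.** *Fix $L\ge20$, and take any stable rule.*

*(a) For every $n$, the statistic $\hat B$ is a bias bound in the sense of (2).*

*(b) Put $\bar\delta=\max(\delta,n^{-1/2})$. For every distribution,*

$$E(\hat B)/N\le C\{\bar\delta+(\bar\delta/N)^{\beta/d}\},$$

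*where $C$ depends only on $\alpha,\beta,d$ and $L$. In particular, if $\delta=O(n^{-1/2})$, then*

$$E(\hat B)/N=O(N^{-1/2}+N^{-3\beta/(2d)}).$$

*(c) If $\beta>d/3$, $\delta=O(n^{-1/2})$, and $D_j=o_p(N^{1/2})$ for each fixed $j$, then $\hat B/N=o_p(N^{-1/2})$.*

In part (c), the data themselves certify that the bias is negligible relative to sampling error. The condition on $D_j$ holds in design (iii), with a root-$n$ accurate score, if the strata are further divided by dyadic cubes whose side tends to zero. This is checked in Appendix B.

Let $R_i(0),R_i(1)\in[-1,1]$ be potential outcomes, with observed outcome $R_i=R_i(Z_i)$. Assume that $E\{R(0)\mid X,Z\}=\mu(X)$ with $\mu\in\mathcal F$. Let $\tau$ be the average of $R_i(1)-R_i(0)$ over the matched treated subjects, and let $\hat\tau=M^{-1}\sum_iw_iR_i$ be the usual matched difference. If $M=0$, set $\tau=0$ and report $[-2,2]$.

**Corollary 1.** *With no condition on the propensity score, the covariate distribution or the treatment effects, the interval*

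$$\hat\tau\pm M^{-1}\big[\hat B+2\{M\log(2/\alpha)\}^{1/2}\big]$$

*covers $\tau$ with probability at least $1-2\alpha$. If $\delta=O(n^{-1/2})$ and $N/M=O_p(1)$, its length is $O_p(N^{-1/2}+N^{-3\beta/(2d)})$.*

The next theorem shows that this rate cannot be improved by another matching, by another estimator, or by using the outcomes.

**Theorem 4.** *Fix $\alpha\le1/8$ and $\kappa\in(0,1/2)$. Let $A$ be a set of treated subjects chosen without using outcomes. Suppose that $\mathrm{pr}(|A|\ge\kappa N)\to1$ uniformly over distributions with $e\equiv1/2$. Let $I$ be any interval computed from the observed data. Suppose that $I$ covers the average effect over $A$ with probability at least $1-\alpha$ whenever treatment is ignorable, $1/4\le e\le3/4$, the outcomes lie in $[-1,1]$, and $\mu\in\mathcal F$.*

*Then there is $c>0$ such that, for all large $N$, some such distribution with $e\equiv1/2$ satisfies*

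$$\mathrm{pr}\big\{\mathrm{length}(I)\ge c\,(N^{-1/2}+N^{-3\beta/(2d)})\big\}\ge1/2.$$

When $e\equiv1/2$, optimal matching of maximum size with a symmetric cost has $\delta=0$ and $M/N\to1/2$ in probability. Corollary 1 therefore attains this lower bound. Consequently, an interval can be valid for all propensity scores and have root-$N$ length in all balanced designs if and only if $\beta\ge d/3$.

## 6. Discussion

Balance tests have a role that summaries of the matched sample cannot fill. Much of the worst-case imbalance in a sample is noise, which is nearly orthogonal to any one outcome regression. A test separates that noise from the part that would recur, and improves the certified bias from $N^{-\beta/d}$ to $N^{-3\beta/(2d)}$ until sampling error takes over.

The results concern matching within batches. They do not certify a single matching of the whole sample. Batching makes pairs somewhat less close, although a fixed $L$ does not affect the rates in Section 5. An estimated distance or propensity score must come from separate data, since refitting can destroy stability. The constants are conservative, and we have not studied numerical performance.

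The smoothness of $\mu$ and the absence of unmeasured confounding remain assumptions. Theorem 4 uses irregular covariate distributions, and it does not exclude faster rates when the covariate density is known to be bounded.

## Appendix A. Proofs for Section 3

We use the following standard results from Boucheron et al. (2013). Let $Y$ be a bounded function of independent variables, and let $Y_i$ be any bounded function of all but the $i$th. The Efron–Stein inequality states that $\mathrm{var}(Y)\le\sum_iE(Y-Y_i)^2$. Their Theorem 6.6 states that, for every real $\lambda$ and with $\Psi(u)=e^u-u-1$,

$$\lambda E(Ye^{\lambda Y})-E(e^{\lambda Y})\log E(e^{\lambda Y})\le\sum_iE\big[e^{\lambda Y}\Psi\{-\lambda(Y-Y_i)\}\big].\tag{5}$$

The bounded differences inequality states that, if replacing any one of $n$ variables changes $Y$ by at most $c$, then $\mathrm{pr}(|Y-EY|>u)\le2\exp\{-2u^2/(nc^2)\}$.

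**Proof of Lemma 1.** Give the pair in position $t$ of the ordering the score $2^{-t}$. Greedy matching is the unique matching with the largest total score. For optimal matching, use the vector score $(1,-\text{cost},2^{-t})$ or $(\text{reward}-\text{cost},2^{-t})$, and compare totals lexicographically. In every case the rule is the unique maximizer of an additive score, and the same scores determine the rule on any subset of the subjects.

Let $\mathcal M$ and $\mathcal M'$ be the matchings before and after deleting subject $i$. Their symmetric difference consists of alternating paths and cycles. Suppose that some component avoids $i$. Exchanging it between $\mathcal M$ and $\mathcal M'$ gives two different feasible matchings with the same combined score. This contradicts the unique optimality of both.

The symmetric difference is therefore empty or a single path with $i$ as an endpoint. Interior vertices of the path are matched in both matchings. Apart from $i$, only the other endpoint changes its value of $w$. ∎

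**Proof of Lemma 2.** Let $\Delta_i\in\mathbb R^k$ be the change in $W$ when subject $i$ is deleted. Stability gives $\|\Delta_i\|_1\le2$. By the Cauchy–Schwarz inequality,

$$\Big(\sum_ag_a\Delta_{ia}\Big)^2\le2\sum_ag_a^2|\Delta_{ia}|.$$

Apply the Efron–Stein inequality and take $\nu_a=2\sum_iE|\Delta_{ia}|$. ∎

**Proof of Theorem 1.** Conditionally on the scale, $T$ has mean $\theta$. Decompose its conditional variance according to $W'$, and apply Lemma 2 to each term:

$$\mathrm{var}(T\mid s)\le\sum_a\frac{\nu_aE(W_a^2)}{s_a^2}+\sum_a\frac{\nu_am_a^2}{s_a^2}\le2\sum_a\frac{\nu_aE(W_a^2)}{s_a^2}.$$

Taking expectations and using (3) gives $E(T-\theta)^2\le8n$. If $m_a\ne0$, then (3) also gives

$$m_a^2E(s_a^{-1})\le m_a^2\{E(W_a^2)\}^{-1/2}\le|m_a|.$$

Hence $E(\theta)\le\|m_\phi\|_1$.

By Chebyshev's inequality, $|T-\theta|\le(8n/\alpha)^{1/2}$ with probability at least $1-\alpha$. Under $H_0$ we have $\theta=0$, which proves the level. In general $\|m_\phi\|_1^2\le S\theta$ by the Cauchy–Schwarz inequality, which proves the confidence bound. ∎

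**Proof of Lemma 3.** Put $\rho=1/L$, and let $\sigma_i$ indicate that record $i$ is selected. Define

$$G=\log\bar h,\qquad G_i=\log E^*(h\mid\sigma_i=0),\qquad t_i=\log\frac{E^*(h\mid\sigma_i=1)}{E^*(h\mid\sigma_i=0)}.$$

Then $G_i$ does not depend on record $i$, and $|t_i|\le1/10$. Moreover,

$$G-G_i=\ell(t_i),\qquad\text{where }\ell(t)=\log(1-\rho+\rho e^t).$$

Fix the records, and let $Q$ be the law of $\sigma$ reweighted by $h/\bar h$. Under $Q$, the variable $\sigma_i$ is Bernoulli with mean $\ell'(t_i)$. Its relative entropy with respect to the Bernoulli$(\rho)$ law is

$$K_i=t_i\ell'(t_i)-\ell(t_i)=\int_0^{t_i}u\,\ell''(u)\,du.$$

Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. Together with Jensen's inequality, this gives

$$\sum_iK_i\le E_Q\log(h/\bar h)\le\log\{E^*(h^2)/\bar h^2\}\le\log H.$$

For $|u|\le1/10$ we have $0\le\ell'(u)\le\rho e^{0.1}$ and $\ell''(u)\ge\rho(1-\rho)e^{-0.1}$. Therefore

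$$\ell(t_i)^2\le\rho^2e^{0.2}t_i^2\le\frac{2e^{0.3}\rho}{1-\rho}K_i.$$

It follows that, for all values of the records,

$$\sum_i(G-G_i)^2\le\frac{2.7\log H}{L-1}.$$

Now $|G-G_i|\le1/10$, and $\Psi(u)\le0.55u^2$ for $|u|\le1/10$. Write $F(\lambda)=\log E(e^{\lambda G})$ and $v=1.5\log H/(L-1)$. Inequality (5) yields

$$\lambda F'(\lambda)-F(\lambda)\le v\lambda^2\qquad(|\lambda|\le1).$$

Thus $F(\lambda)/\lambda$, which extends continuously to zero, has derivative at most $v$. Integrating from $-1$ to $1$ gives $F(1)+F(-1)\le2v$, which is the claim. ∎

**Proof of Lemma 4.** *Count scale.* Let $N_a=\sum_{i\in\text{part }0}|\phi_a(X_i)|$ and $\lambda=E(N_a)$. The summands lie in $[0,1]$. Hence $E(W_a^2)\le\lambda+\lambda^2$, and

$$E(e^{-tN_a})\le\exp\{-\lambda(1-e^{-t})\}\qquad(t\ge0).$$

The right side is the Laplace transform of a Poisson variable $\Pi$ with mean $\lambda$. Since $(1+u)^{-2}=\int_0^\infty te^{-t(1+u)}dt$,

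$$E(1+N_a)^{-2}\le E(1+\Pi)^{-2}\le\min(1,2/\lambda^2).$$

Finally, $(\lambda+\lambda^2)\min(1,2/\lambda^2)\le4$, which proves (3). The bound on $S$ follows from $\sum_aN_a\le n$.

*Subsampled scale.* Put $b^2=400n/k$, so that $b\ge20$, and let $h=V_a^2+b^2$. Adding a record changes $V_a$ by at most 2. The derivative of $\log(u^2+b^2)$ is at most $1/b$ in absolute value, so $\log h$ changes by at most $1/10$.

Given the records, $V_a$ is a function of the independent $\sigma_i$ with differences at most 2. Integrating the bounded differences inequality gives $E^*(V_a-E^*V_a)^4\le16n^2$. Also

$$h\le b^2+2(E^*V_a)^2+2(V_a-E^*V_a)^2.$$

By Minkowski's inequality,

$$\{E^*(h^2)\}^{1/2}\le2\bar h+8n\le(2+k/50)\bar h.$$

Lemma 3 applies with $H=(k+2)^2$, and gives $E(\bar h)E(1/\bar h)\le(k+2)^{4\eta}$.

The variable $W_a$ is a sum of $L$ batch imbalances, each distributed as $V_a$. Hence $E(W_a^2)\le L^2E(\bar h)$. Since $s_a^2=L^2(k+2)^{4\eta}\bar h$, condition (3) follows.

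To bound $S$, note that $E(V_a)=m_a/L$. The proof of Lemma 2 applies to $V$ and gives $\sum_a\mathrm{var}(V_a)\le4n$. Therefore

$$\sum_aE\{E^*(V_a^2)+b^2\}^{1/2}\le\|m_\phi\|_1/L+(4nk)^{1/2}+kb,$$

and $kb=20(nk)^{1/2}$. ∎

**Proof of the Remark.** Let $\hat h$ be the average of $h$ over $K$ independent subsamples. The lower-tail inequality for nonnegative variables (Maurer, 2003) bounds the conditional probability that $\hat h<\bar h/2$ by

$$\exp[-K\bar h^2/\{8E^*(h^2)\}]\le\exp\{-K/(8H)\}\le(1+n^2)^{-1}.$$

Always $\bar h/\hat h\le1+n^2$. Hence $E^*(\bar h/\hat h)\le3$, and (3) holds after rescaling. The bound on $E(S)$ is multiplied by $3^{1/2}$, by Jensen's inequality. ∎

## Appendix B. Proofs of the power and bias bounds

**Proof of Theorem 2.** Put $\Delta=\|m_\phi\|_1$. By Markov's inequality and Theorem 1, with probability at least $1-\gamma$ we have both

$$S\le2E(S)/\gamma,\qquad\theta\le T+(16n/\gamma)^{1/2}.$$

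If the test does not reject on this event, then $\Delta^2\le S\theta\le C_1n^{1/2}E(S)$, where $C_1$ depends only on $\alpha$ and $\gamma$.

For $k>n$, Lemma 4 then gives $\Delta^2\le4C_1n^{1/2}k$. For $k\le n$, it gives

$$\Delta\le C_2\max(L^{1/2}k^{1/4+\eta},\,k^{2\eta})\,n^{1/2},$$

and $2\eta\le1/4+\eta$. Both conclusions contradict the hypothesis when $C$ is large enough. ∎

**Proof of Theorem 3(a).** Since $2\sum_j\alpha_j\le\alpha/2$, Theorem 1 shows that, with probability at least $1-\alpha/2$,

$$\|m_{\phi^{(j)}}\|_1\le U_j\qquad(j=0,\dots,J).$$

Fix $f\in\mathcal F$ and put $g_t=f-P_tf$. Replacing one subject changes $\sum_iw_ig_t(X_i)$ by at most $4r_t$. By the bounded differences inequality, this sum differs from its mean $3m(g_t)$ by at most the last term of $B_t$, except with probability $\alpha/\{2(t+2)^2\}$. These probabilities sum to less than $\alpha/2$.

By (4),

$$\Big|\sum_iw_iP_tf(X_i)\Big|\le\sum_{j\le t}r_jD_j,\qquad|m(g_t)|\le\sum_{t<j\le J}r_j\|m_{\phi^{(j)}}\|_1+nr_J.$$

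Thus, with probability at least $1-\alpha$, we have $|\sum_iw_if(X_i)|\le B_t$ for all $t$ simultaneously. ∎

**Proof of Theorem 3(b).** Write $\lesssim$ for inequality up to a constant depending on $\alpha,\beta,d$ and $L$. Put

$$y=\min(\beta/d,1/3),\qquad\zeta=1/12-\eta>0,\qquad\omega_j=\min(j+1,J-j+1).$$

Then $r_j\lesssim k_j^{-y}$, the $k_j$ grow geometrically, and $k_J\asymp n^{3/2}$. Let $t$ be the largest integer with $2^{td}\le n\bar\delta^2$. We bound $E(B_t)/n$.

For $j\le t$, Lemma 2 gives $E(D_j)\le3\{n\delta+(4nk_j)^{1/2}\}\lesssim n\bar\delta$. These levels contribute $\lesssim\bar\delta$. The last two terms of $B_t$ contribute $\lesssim n^{-3y/2}+n^{-1/2}$.

For $j>t$, we have $\|m_{\phi^{(j)}}\|_1\le n\bar\delta\le(nk_j)^{1/2}$. Theorem 1 and the Cauchy–Schwarz inequality give

$$E\{U(\alpha_j)\}\le\{E(S)\}^{1/2}\{n\delta+2(8n/\alpha_j)^{1/2}\}^{1/2}.$$

Combining this with Lemma 4, we obtain

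$$E(U_j)/n\lesssim\min\{1,\bar\delta^{1/2}g(k_j)\}+\omega_j^{1/2}n^{-1/4}g(k_j),\tag{6}$$

where

$$g(k)=\begin{cases}\min(k^{1/3-\zeta}n^{-1/4},\,1),&k\le n,\\[2pt](k/n)^{1/2},&k>n.\end{cases}$$

Multiply (6) by $k_j^{-y}$ and sum over $j>t$. There are four sums.

For the first term and $k_j\le n$, split the sum at $k_j=n^{3/4}$. Using $\bar\delta\le1$ and $y\le1/3$, the sum is

$$\lesssim\bar\delta^{1/2}n^{-3y/4}\le\bar\delta^{1/4}(\bar\delta/n)^{3y/4}\le\bar\delta+(\bar\delta/n)^y.$$

For the first term and $k_j>n$, split the sum at $k_j=n/\bar\delta$. The sum is $\lesssim(\bar\delta/n)^y$.

For the second term and $k_j\le n$, the sum is at most

$$n^{-1/2}\sum_{k_j\le n}(j+1)^{1/2}k_j^{1/3-y-\zeta}\lesssim n^{-1/6-y}\le n^{-3y/2}.\tag{7}$$

For the second term and $k_j>n$, the sum is at most

$$n^{-3/4}\sum_{j\le J}(J-j+1)^{1/2}k_j^{1/2-y}\lesssim n^{-3y/2}.\tag{8}$$

Since $\bar\delta\ge n^{-1/2}$, we have $n^{-3y/2}\le(\bar\delta/n)^y$ and $(\bar\delta/n)^{1/3}\le\bar\delta$. The total is therefore $\lesssim\bar\delta+(\bar\delta/n)^{\beta/d}$. ∎

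**Proof of Theorem 3(c).** Fix $t$. Since $\delta=O(n^{-1/2})$, inequality (6) holds for all $j$, and its first term is bounded by a multiple of its second.

As in (7), the levels with $j>t$ and $k_j\le n$ contribute to $E(B_t)/n^{1/2}$ at most a multiple of $\sum_{j>t}(j+1)^{1/2}k_j^{-\zeta}$. For $k_j>n$ we have $r_j\lesssim n^{1/3-\beta/d}k_j^{-1/3}$, so by (8) those levels contribute $o(1)$. Also $Nr_J=o(n^{1/2})$ and, by hypothesis, $\sum_{j\le t}r_jD_j=o_p(n^{1/2})$.

The last term of $B_t$ is at most a multiple of $r_t\{n\log(t+2)\}^{1/2}$. Let $n\to\infty$, and then $t\to\infty$. ∎

**Proof of Corollary 1.** We have

$$M(\hat\tau-\tau)=\sum_iw_i\mu(X_i)+\sum_iw_i\{R_i(0)-\mu(X_i)\}.$$

Theorem 3(a) bounds the first sum. Given the records, the second is a sum of $2M$ independent centred terms, each with range at most 2. Hoeffding's inequality bounds its absolute value by $2\{M\log(2/\alpha)\}^{1/2}$ with probability at least $1-\alpha$. The length follows from Theorem 3(b). ∎

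**Verification of design (iii).** Let a stratum have probability $\pi$ and mean propensity $\bar e$. The expected number of its pairs in one part is at most $n\pi\min(\bar e,1-\bar e)$.

The pairing uses covariates only through the strata. Relative to the law of $X$ in the stratum, the matched treated subjects and matched controls therefore have densities $e/\bar e$ and $(1-e)/(1-\bar e)$. These differ by $(e-\bar e)/\{\bar e(1-\bar e)\}$. Summing over strata gives

$$\delta\le2E|e-\bar e|\le4E|e-\tilde e|.$$

Suppose now that the strata lie in shrinking dyadic cubes, and fix $j$ and $a$. Subtracting a constant from $\phi_a^{(j)}$ on each stratum does not change its imbalance, and can make it uniformly $o(1)$. The imbalance then has mean $o(n\delta)$ and, by the Efron–Stein inequality, variance $o(n)$. Hence $D_j=o_p(N^{1/2})$ when $\delta=O(n^{-1/2})$. ∎

## Appendix C. Proofs of the lower bounds

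**Proof of Proposition 1.** Let $k=\lceil N^{1/d}\rceil^d$. Take a nonzero smooth function $\psi$, supported inside the unit cube, with $\int\psi=0$ and $|\psi|\le1/2$. Let $\psi_a$ be its rescaled copy on cube $a$.

For $\epsilon\in\{-1,1\}^k$, define a distribution $P_\epsilon$ as follows. Treatment has probability $1/2$, controls are uniform, and treated subjects have density $1+\sum_a\epsilon_a\psi_a$. For a small constant $c_0>0$, the function

$$f_\epsilon=c_0k^{-\beta/d}\sum_a\epsilon_a\psi_a$$

belongs to $\mathcal F$.

The law of the cube labels and treatment indicators does not depend on $\epsilon$. The number of pairs has mean of order $N$ and bounded differences, so $M\ge c_1N$ with probability tending to one.

Condition on the cube labels, treatment indicators and tie-breakers. Then $\sum_iw_if_\epsilon(X_i)$ has mean $c_0k^{-\beta/d}M\int\psi^2$ and variance $O(Nk^{-2\beta/d})$. By Chebyshev's inequality and (2),

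$$P_\epsilon(B\ge cN^{1-\beta/d})\ge1-\alpha-o(1),$$

uniformly in $\epsilon$.

Each cube contributes at most one matched treated subject. Averaging over independent uniform signs therefore gives the matched sample exactly the law that it has when $X$ is uniform and $e\equiv1/2$. ∎

**Proof of Theorem 4.** It suffices to prove the two rates separately.

*The rate $N^{-1/2}$.* Take $e\equiv1/2$ and $R(1)=0$, and let $R(0)$ be a fair sign independent of $(X,Z)$. Given the observed data, the average effect over $A$ is an average of $|A|$ independent fair signs. Suppose that $|A|\ge\kappa N$. By the Berry–Esseen theorem, an interval of length at most $cN^{-1/2}$ contains this average with probability at most $c+o(1)$. The coverage requirement gives the claim for small $c$.

*The rate $N^{-3\beta/(2d)}$.* We hide confounded light cells among unconfounded heavy ones, adapting the device of Batu et al. (2013) and Valiant (2011).

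Divide $[0,1]^d$ into $k\asymp N^{3/2}$ equal cubes, where the ratio $k/N^{3/2}$ will be chosen large. Call the concentric subcube of half the side length the core of a cube. Put $r=c_0k^{-\beta/d}$. Smooth bump functions show that, for small $c_0$, any values in $[-r,r]$, one for each core, extend to a member of $\mathcal F$.

Declare each cube *heavy* independently with probability $\pi=\kappa N/(8k)$, and *light* otherwise. Give a heavy cube weight 1 and a light cube weight $\lambda=2N/k$. The covariate chooses a cube with probability proportional to its weight, and is uniform on its core.

Treatments and outcomes in a cube follow one of two laws.

- In a *randomized* cube, $Z$ is a fair coin independent of the potential outcomes. The pair $\{R(0),R(1)\}$ equals $(-r,-r)$, $(-r,r)$ or $(r,r)$, with probabilities $1/4$, $1/2$ and $1/4$.
- In a *confounded* cube with sign $\epsilon$, we have $R(0)=R(1)=\epsilon r$ and $e=1/2+\epsilon/4$.

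Under prior 0, all cubes are randomized, so $e\equiv1/2$. Under prior 1, heavy cubes are randomized and light cubes are confounded, with independent fair signs. Every resulting distribution satisfies the conditions of the theorem.

Let $\Gamma$ be the law of the observed pair $(Z,R)$ in a randomized cube. Under $\Gamma$, the outcome $R$ is equally likely to be $r$ or $-r$. The law in a confounded cube is $\Gamma$ conditioned on $R=\epsilon r$. After averaging over $\epsilon$, the likelihood ratio of $j\ge1$ observations from a confounded cube, relative to $\Gamma^{j}$, is

$$2^{j-1}\,1(\text{all $j$ outcomes are equal}).$$

It equals 1 for $j=1$, and its variance under $\Gamma^j$ is at most $2^{j-1}$.

First let the numbers of subjects in the cubes be independent Poisson variables with means equal to the weights. The cubes are then independent under both priors. Under prior 0, a cube contains $j$ subjects with probability at least $\pi\exp(-1)/j!$. For large $N$, the chi-squared divergence for one cube is therefore at most

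$$\frac{\exp(1)}{\pi}\sum_{j\ge2}\frac{\lambda^{2j}2^{j-1}}{j!}\le\frac{3\lambda^4}{\pi}.$$

Now $3k\lambda^4/\pi=384N^3/(\kappa k^2)$. The divergence for all the data is thus at most $\exp\{384N^3/(\kappa k^2)\}-1$. Choose $k/N^{3/2}$ large enough that the total variation distance is at most $1/10$.

The total weight is at least $2N$, so the Poisson sample has at least $N$ subjects with probability tending to one. Keeping $N$ of them at random gives a sample from the normalized distribution. The two mixture laws for $N$ subjects are hence within $1/10+o(1)$ in total variation.

Write $\tau_A$ for the average effect over $A$. Under prior 1, with probability tending to one, at most $\kappa N/8$ subjects lie in heavy cubes. Only these subjects can have nonzero effects, and each effect is at most $2r$. Thus $\tau_A\le r/4$ whenever $|A|\ge\kappa N$. The observable event

$$\mathcal E=\{|A|<\kappa N\ \text{ or }\ \inf I\le r/4\}$$

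therefore has probability at least $1-\alpha-o(1)$ under prior 1. It has probability at least $9/10-\alpha-o(1)$ under prior 0.

Under prior 0, the individual effects are independent of all covariates and treatment indicators, and equal $0$ or $2r$ with equal probability. With probability tending to one, $|A|\ge\kappa N$ and $\tau_A\ge3r/4$. Combining this with $\mathcal E$ and the coverage requirement gives

$$\mathrm{pr}\{\mathrm{length}(I)\ge r/2\}\ge9/10-2\alpha-o(1)>1/2$$

under prior 0, for large $N$. The same inequality holds for some distribution in its support. Since $r\asymp N^{-3\beta/(2d)}$, the proof is complete. ∎

## References

Armstrong, T. B. & Kolesár, M. (2021). Finite-sample optimal estimation and inference on average treatment effects under unconfoundedness. *Econometrica* 89.

Batu, T., Fortnow, L., Rubinfeld, R., Smith, W. D. & White, P. (2013). Testing closeness of discrete distributions. *J. ACM* 60.

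Boucheron, S., Lugosi, G. & Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Chan, S.-O., Diakonikolas, I., Valiant, G. & Valiant, P. (2014). Optimal algorithms for testing closeness of discrete distributions. *Proc. SODA*.

Chen, H. & Friedman, J. H. (2017). A new graph-based two-sample test for multivariate and object data. *J. Am. Statist. Assoc.* 112.

Chen, H. & Small, D. S. (2016). New multivariate tests for assessing covariate balance in matched observational studies. arXiv:1609.03686.

Chen, K., Heng, S., Long, Q. & Zhang, B. (2021). Testing biased randomization assumptions and quantifying imperfect matching and residual confounding in matched observational studies. arXiv:2107.00815.

Diakonikolas, I. & Kane, D. M. (2016). A new approach for testing properties of discrete distributions. *Proc. FOCS*.

Do Ba, K., Nguyen, H. L., Nguyen, H. N. & Rubinfeld, R. (2011). Sublinear time algorithms for earth mover's distance. *Theory Comput. Syst.* 48.

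Friedman, J. H. & Rafsky, L. C. (1979). Multivariate generalizations of the Wald–Wolfowitz and Smirnov two-sample tests. *Ann. Statist.* 7.

Gagnon-Bartsch, J. & Shem-Tov, Y. (2019). The classification permutation test. *Ann. Appl. Statist.* 13.

Guo, K. & Rothenhäusler, D. (2023). On the statistical role of inexact matching in observational studies. *Biometrika* 110.

Hansen, B. B. & Bowers, J. (2008). Covariate balance in simple, stratified and clustered comparative studies. *Statist. Sci.* 23.

Heller, R., Rosenbaum, P. R. & Small, D. S. (2010). Using the cross-match test to appraise covariate balance in matched pairs. *Am. Statistician* 64.

Henze, N. (1988). A multivariate two-sample test based on the number of nearest neighbor type coincidences. *Ann. Statist.* 16.

Imai, K., King, G. & Stuart, E. A. (2008). Misunderstandings between experimentalists and observationalists about causal inference. *J. R. Statist. Soc. A* 171.

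Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.

Kallus, N. (2020). Generalized optimal matching methods for causal inference. *J. Mach. Learn. Res.* 21.

Keevash, P., Lifshitz, N., Long, E. & Minzer, D. (2019). Hypercontractivity for global functions and sharp thresholds. arXiv:1906.05568.

Li, K.-C. (1989). Honest confidence regions for nonparametric regression. *Ann. Statist.* 17.

Liu, L., Mukherjee, R. & Robins, J. M. (2020). On nearly assumption-free tests of nominal confidence interval coverage for causal parameters estimated by machine learning. *Statist. Sci.* 35.

Maurer, A. (2003). A bound on the deviation probability for sums of non-negative random variables. *J. Inequal. Pure Appl. Math.* 4.

Mossel, E., Oleszkiewicz, K. & Sen, A. (2013). On reverse hypercontractivity. *Geom. Funct. Anal.* 23.

Pimentel, S. D. & Huang, Y. (2024). Covariate-adaptive randomization inference in matched designs. *J. R. Statist. Soc. B* 86.

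Robins, J. & van der Vaart, A. (2006). Adaptive nonparametric confidence sets. *Ann. Statist.* 34.

Rosenbaum, P. R. (2005). An exact distribution-free test comparing two multivariate distributions based on adjacency. *J. R. Statist. Soc. B* 67.

Sävje, F. (2022). On the inconsistency of matching without replacement. *Biometrika* 109.

Shapley, L. S. (1962). Complements and substitutes in the optimal assignment problem. *Naval Res. Logist. Quart.* 9.

Soloff, J. A., Barber, R. F. & Willett, R. (2024). Bagging provides assumption-free stability. *J. Mach. Learn. Res.* 25.

Valiant, P. (2011). Testing symmetric properties of distributions. *SIAM J. Comput.* 40.
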